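\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\allowdisplaybreaks[4]

\begin{document}

\title[Robin $p$\,-Laplacian: the second term]{The second term in the eigenvalue asymptotics for a Robin $p$\,-Laplacian in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda(\alpha)$ be the lowest eigenvalue of the $p$-Laplacian in a bounded $C^1$ domain with an attractive Robin parameter $\alpha$, and let $q=p/(p-1)$. It is known that $\Lambda(\alpha)=(1-p)\alpha^q+o(\alpha^q)$ as $\alpha\to+\infty$. We identify the remainder for every $C^1$ domain and every $p>1$, although the boundary need not have a curvature at any point:
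\[
\Lambda(\alpha)=(1-p)\alpha^q+\tfrac2p\,\alpha^{2-q}E\Big(\big(\tfrac p2+o(1)\big)\alpha^{q-1}\Big),
\]
where $E(\tau)$ is the lowest eigenvalue of a linear operator on the boundary with a distributional potential. In general the $o(1)$ cannot be taken out of the argument of $E$. We deduce the optimal remainder estimate for every concave modulus of continuity of the normal. For $C^{1,\lambda}$ domains we find the optimal exponent and the optimal constant.
\end{abstract}

\subjclass[2020]{35J92, 35P15, 35P30, 49R05}
\keywords{Eigenvalue, $p$-Laplacian, Robin boundary condition, rough boundary}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a bounded $C^1$ domain with boundary $S$, outer unit normal $\nu$ and hypersurface measure $\dd s$. For $p>1$, $q:=\frac p{p-1}$ and $\alpha>0$ we study
\[
\Lambda(\alpha):=\inf_{0\not\equiv u\in W^{1,p}(\Omega)}\frac{\int_\Omega|\nabla u|^p\dd x-\alpha\int_S|u|^p\dd s}{\int_\Omega|u|^p\dd x},
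\qquad R(\alpha):=(1-p)\alpha^q-\Lambda(\alpha).
\]
Pankrashkin \cite{p} proved that $0<R(\alpha)=o(\alpha^q)$ as $\alpha\to+\infty$, and that $R(\alpha)=O(\alpha^{(q+\lambda)/(1+\lambda)})$ if $\Omega$ is $C^{1,\lambda}$. Our aim is to determine $R$.

Call a $C^1$ vector field $V$ on $\RR^n$ \emph{admissible} if $|V|=1$ and $V\cdot\nu>0$ on $S$. Such fields are obtained by smoothing $\nu$. With $\nabla_S$ and $\dv_S$ the tangential gradient and divergence, put
\begin{equation}\label{defE}
E(\tau):=\inf_{0\not\equiv f\in H^1(S)}\frac{\int_S|\nabla_Sf|^2\,V\cdot\nu\,\dd s-\tau\int_S\dv_S(f^2V)\,\dd s}{\int_Sf^2\,V\cdot\nu\,\dd s},\qquad \tau>0.
\end{equation}
If $S$ is smooth and $H$ is the sum of its principal curvatures, then $\int_S\dv_S(f^2V)\dd s=\int_SHf^2\,V\cdot\nu\,\dd s$. Thus $E(\tau)$ is the lowest eigenvalue of a Schr\"odinger operator with potential $-\tau H$, written in a form which makes sense on a $C^1$ hypersurface.

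\begin{theorem}\label{thm1}
For any bounded $C^1$ domain, any $p>1$ and any admissible $V$ there holds, as $\alpha\to+\infty$,
\begin{equation}\label{main}
\Lambda(\alpha)=(1-p)\alpha^q+\tfrac2p\,\alpha^{2-q}E\Big(\big(\tfrac p2+o(1)\big)\alpha^{q-1}\Big).
\end{equation}
If in addition $E(2\tau)=O\big(E(\tau)\big)$ for large $\tau$, then $R(\alpha)\sim-\frac2p\alpha^{2-q}E(\frac p2\alpha^{q-1})$.
\end{theorem}

The last conclusion can fail without the additional assumption, see Proposition~\ref{prop5}. To state the consequences for $C^{1,\lambda}$ domains, $\lambda\in(0,1)$, we write $|\cdot|_\lambda$ for the usual H\"older seminorm and put
\begin{gather*}
[\nu]_\lambda:=\limsup_{x,x'\in S,\ |x-x'|\to0}\frac{|\nu(x)-\nu(x')|}{|x-x'|^\lambda},\qquad
\vartheta:=\frac{q+(2-q)\lambda}{1+\lambda},\\
C_{d,\lambda}:=\sup\Big\{\int_{\RR^d}\big(\nabla g\cdot\nabla (f^2)-|\nabla f|^2\big)\dd x:\ f\in C^1_c(\RR^d),\ \|f\|_2=1,\ |\nabla g|_\lambda\le1\Big\}.
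\end{gather*}

\begin{theorem}\label{thm2}
\textup{(a)} Let $\omega\not\equiv0$ be a concave modulus of continuity, and define $\rho=\rho(\alpha)$ by $\rho\,\omega(\rho)=\alpha^{1-q}$. If $|\nu(x)-\nu(x')|\le C\omega(|x-x'|)$ on $S$, then
\[
R(\alpha)=O\big(\alpha^q\omega(\rho)^2\big).
\]
For every $\omega$ and $n$ there is such a domain with $R(\alpha)\ge c\,\alpha^q\omega(\rho)^2$ for some $c>0$ and all large $\alpha$.

\textup{(b)} One has $0<C_{n-1,\lambda}<\infty$, and every $C^{1,\lambda}$ domain satisfies
\begin{equation}\label{sharp}
\limsup_{\alpha\to+\infty}\alpha^{-\vartheta}R(\alpha)\le \big(\tfrac p2\big)^{\frac{1-\lambda}{1+\lambda}}\,C_{n-1,\lambda}\,[\nu]_\lambda^{\frac2{1+\lambda}}.
\end{equation}
In every dimension equality holds for some domain with $[\nu]_\lambda=1$.

\textup{(c)} The number $-C_{1,\lambda}$ is the lowest eigenvalue of $-\frac{\dd^2}{\dd x^2}-\lambda|2x|^{\lambda-1}$ in $L^2(\RR)$. If $\Omega\subset\RR^2$ is smooth except at one point, near which it is $\{y<-c|x|^{1+\lambda}\}$ with $c>0$, then $\alpha^{-\vartheta}R(\alpha)$ converges to the right-hand side of \eqref{sharp}.
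\end{theorem}

For $p=2$ the leading term of $\Lambda$ goes back to Lacey, Ockendon and Sabina \cite{los} and, for $C^1$ domains, to Lou and Zhu \cite{lz}; see \cite{bfk} for a survey. Its coefficient changes in the presence of corners \cite{lp} and need not exist for Lipschitz domains \cite{dp}. The second term was known when the curvature is bounded. Kova\v r\'\i k and Pankrashkin \cite{kp} showed $R(\alpha)\sim\alpha\operatorname{ess\,sup}H$ for $C^{1,1}$ domains. For $p=2$ and $C^2$ domains, Pankrashkin and Popoff \cite{pp} reduced the problem to the operator $-\Delta_S-\alpha H$, which is the model for \eqref{defE}. Both proofs use normal coordinates, which are not available here.

Below $C^{1,1}$, the best upper bound known to us is that of \cite{p}. Since $\vartheta=\frac{q+\lambda}{1+\lambda}-\frac{(q-1)\lambda}{1+\lambda}$, Theorem~\ref{thm2} improves it for all $p$ and $\lambda$. The domains in (c) were introduced in \cite[Prop.~3]{p} to show that the exponent cannot be smaller than $\vartheta$. They turn out to be extremal in the plane, even with respect to the constant. For $n\ge3$ we only have the variational description of the best constant. The link between H\"older continuity of a vector field and form bounds for its divergence, which is behind the exponent $\vartheta$, is known from the work of Maz'ya and Verbitsky \cite{mv}.

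The lower bound in \eqref{main} comes from integrating $|u|^p$ in a direction transversal to $S$ and applying Jensen's inequality. The upper bound is harder, because the roughness of $S$ produces errors which could a priori be much larger than $R$. We show that a near-minimizer of \eqref{defE} compensates the oscillations of $\nu$, and we build the test function on this fact. Both bounds use a logarithmic variant of the Lipschitz truncation of Acerbi and Fusco \cite{af}, with the level selected by averaging as in \cite{dms}. Theorem~\ref{thm1} is proved in Section~\ref{sec2} and the other results in Section~\ref{sec3}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

\subsection{Rescaling and localization}
Put
\[
d:=n-1,\qquad \kappa:=p\alpha^{q-1},\qquad h(\tau):=-E(\tau)/\tau .
\]
The function $E$ is concave. The function $h$ is continuous, non-decreasing and bounded from below (take $f=1$). We fix $\gamma>0$ and compare $R(\alpha)/\alpha$ with $h(\kappa/2\gamma)$. Denote
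\[
\mu:=\kappa^{-1}h(\kappa/2\gamma),\qquad \bar\mu:=|\mu|+\kappa^{-1}.
\]
In this section all $o(\cdot)$ refer to $\kappa\to\infty$. They may depend on $\gamma$, but they are uniform with respect to the charts and the functions involved.

We dilate the domain by $\kappa$ and write $w=|u|^p$ and $\xi=\nabla w/w$ on $\{w>0\}$. Then
\begin{equation}\label{J}
-\frac{R(\alpha)}{\alpha\kappa}=\inf\frac{J(w)}{\int_{\kappa\Omega} w},\qquad
J(w):=\int_{\kappa\Omega}w\Big(\frac{|\xi|^p}p+\frac1q\Big)-\int_{\kappa S}w\,\dd s,
\end{equation}
and it suffices to consider Lipschitz $u\ge0$. Similarly, with $V$ transported to $\kappa S$, the infimum of
\[
\fa(f):=\int_{\kappa S}\Big(\big(2\gamma|\nabla_Sf|^2+\mu f^2\big)V\cdot\nu-\dv_S(f^2V)\Big)\dd s
\]
over normalized $f$ equals zero.

For $z\in S$ take orthonormal coordinates $(x,y)\in\RR^d\times\RR$ centered at $z$ with $e_n=V(z)$. By compactness, in a cylinder of fixed size $\Omega$ is a subgraph $\{y<\varphi_z(x)\}$, and the gradients $\nabla\varphi_z$ are uniformly bounded and have a common modulus of continuity $\delta_0$. Choose $r=r(\kappa)\to0$ with $\kappa r^2\to\infty$ so slowly that $\kappa r^2\delta_0(4r)\to0$, and put $\varrho:=\kappa r$. We dilate $\varphi_z$ and cut off its non-linear part between the balls $B_{3\varrho}$ and $B_{4\varrho}$. This gives $\varphi\in C^1(\RR^d)$ which describes $\kappa S$ over $B_{3\varrho}$, with
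\begin{equation}\label{scales}
|\nabla\varphi-a|\le\delta:=C\delta_0(4r)\ \text{ on }\RR^d,\qquad \delta r^2+\varrho^{-2}=o(\kappa^{-1}),
\end{equation}
where $a:=\nabla\varphi(0)$. Denote
\[
W:=\sqrt{1+|\nabla\varphi|^2},\qquad F:=\nabla\varphi/W,\qquad N:=(-F,1/W),\qquad A:=I-F\otimes F,
\]
and let $\Pi$ be the orthogonal projection onto $N^\perp$. The matrix $A$ is uniformly positive definite, and for $\zeta\in\RR^d$ we have
\begin{equation}\label{proj}
\Pi(\zeta,0)=(\zeta,0)+(F\cdot\zeta)N,\qquad |\Pi(\zeta,0)|^2=A\zeta\cdot\zeta .
\end{equation}
For $f\in H^1(\RR^d)$ set
\[
\fq(f):=\int\big(2\gamma A\nabla f\cdot\nabla f-F\cdot\nabla (f^2)+\mu f^2\big)\dd x,\qquad
\cN(f):=\int\big(|\nabla f|^2+\bar\mu f^2\big)\dd x.
\]

We also fix a partition of unity $(\chi_j)$ on $\RR^n$, with supports of diameter less than $\varrho$ and of bounded overlap, such that the functions $\chi_j^{1/\max(p,2)}$ are $C/\varrho$-Lipschitz. In particular,
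\begin{equation}\label{pou}
\sum\nolimits_j\chi_j|\nabla\chi_j/\chi_j|^t\le C\varrho^{-t},\qquad 1\le t\le\max(p,2).
\end{equation}
If the support of $\chi_j$ meets $\kappa S$, we attach to $j$ the chart centered at a point of the intersection.

\begin{lemma}\label{lem3}
\textup{(i)} In every chart, $\fq(f)\ge-o(\cN(f))$ for all $f\in H^1(\RR^d)$ satisfying $\int_{|x|>2\varrho}f^2\le\kappa^{-2}\int f^2$.

\textup{(ii)} In some chart there is a Lipschitz function $f\ge0$, $f\not\equiv0$, supported in $B_\varrho$, with $\fq(f)\le o(\cN(f))$.

\textup{(iii)} $\bar\mu=o(1)$.
\end{lemma}

\begin{proof}
Let $f\in H^1_0(B_{3\varrho})$, viewed also as a function on $\kappa S$. On its support $V\cdot\nu\,\dd s=(1+O(r))\dd x$ and $|\nabla_Sf|^2=A\nabla f\cdot\nabla f$. By \eqref{proj}, $\dv_S(f^2e_n)\dd s=F\cdot\nabla(f^2)\dd x$. For $Y:=f^2(V-e_n)$ one has $\dv_SY\dd s=\sum c_{ij}(\nabla\varphi)\partial_iY_j\,\dd x$ with smooth $c_{ij}$. The same expression with $c_{ij}(a)$ has integral zero, so
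\[
\Big|\int\dv_SY\dd s\Big|\le C\delta\int\big(r|f\nabla f|+\kappa^{-1}f^2\big)\le C\delta\int\big(|\nabla f|^2+(r^2+\kappa^{-1})f^2\big).
\]
By \eqref{scales} we obtain
\begin{equation}\label{freeze}
\fa(f)=\fq(f)+o(\cN(f)),\qquad f\in H^1_0(B_{3\varrho}).
\end{equation}
This gives (i) for such $f$. For general $f$ take $C/\varrho$-Lipschitz functions with $\eta_1^2+\eta_2^2=1$, where $\eta_1=1$ on $B_{2\varrho}$ and $\eta_1$ is supported in $B_{3\varrho}$. Then $\fq(f)\ge\fq(\eta_1f)+\fq(\eta_2f)-C\varrho^{-2}\|f\|_2^2$. Since $\fq(\eta_2f)\ge-C\|\eta_2f\|_2^2\ge-C\kappa^{-2}\|f\|_2^2$ and $\cN(\eta_1f)\le C\cN(f)$, (i) follows.

Next take a Lipschitz $f_0\ge0$, $f_0\not\equiv0$, on $\kappa S$ with $\fa(f_0)\le\varrho^{-2}\|f_0\|_2^2$. By \eqref{pou},
$\sum\fa(\sqrt{\chi_j}f_0)\le C\varrho^{-2}\sum\|\sqrt{\chi_j}f_0\|_2^2$. Hence (ii) holds for one of the functions $\sqrt{\chi_j}f_0$, by \eqref{freeze}. Finally, a constant vector can be subtracted from $F$ without changing $\fq$, so $\fq(f)\ge c\|\nabla f\|_2^2+(\mu-C\delta^2)\|f\|_2^2$. Now (ii) gives $\mu\le C\delta^2+o(\bar\mu)$. Together with $\mu\ge-C/\kappa$ this proves (iii).
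\end{proof}

Let $w\ge0$ be a Lipschitz function on the subgraph $\{y<\varphi(x)\}$, decaying exponentially together with its gradient, and put $m(x):=\int_{-\infty}^{\varphi(x)}w(x,y)\dd y$. Then
\begin{equation}\label{gradm}
\nabla m=\int(\nabla_xw+\partial_yw\,\nabla\varphi)\dd y,\qquad
\int N\cdot\nabla w\,\dd y=W\,w\big(x,\varphi(x)\big)-F\cdot\nabla m.
\end{equation}
Hence the functional $J$ of the subgraph satisfies
\begin{equation}\label{ident}
J(w)=\iint w\,\Phi(\xi,N)\,\dd x\,\dd y-\int F\cdot\nabla m\,\dd x,\qquad \Phi(\xi,N):=\frac{|\xi|^p}p-\xi\cdot N+\frac1q.
\end{equation}
Fix $b$ with $1<b<\min(p,2)$. The function $\Phi$ is convex in $\xi$. For $|N|=1$, Young's inequality and Taylor's formula give
\begin{gather}
\Phi(N+\zeta,N)\ge c\min\big(|\zeta|^2,|\zeta|^b\big),\label{phi1}\\
\Phi(N+\zeta,N)=\tfrac12|\Pi\zeta|^2+\tfrac{p-1}2(\zeta\cdot N)^2+O\big(|\zeta|^3+|\zeta|^{p+3}\big).\label{phi2}
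\end{gather}

\subsection{Lower bound}
The following truncation lemma is proved at the end of this subsection.

\begin{lemma}\label{lem4}
Let $m\ge0$ be supported in $B_\varrho$, with $m^{1/b}$ Lipschitz. Put $\sigma:=|\nabla m|/m$ on $\{m>0\}$ and $T:=\int m\min(\sigma^2,\sigma^b)$. There are a set $U\subset\RR^d$ and an exponentially decaying Lipschitz function $\tilde m\ge0$, equal to $m$ outside $U$, such that
\begin{gather}
|\nabla\tilde m|\le o(1)\,\tilde m,\qquad \int_{|x|>2\varrho}\tilde m\le\kappa^{-3}\int\tilde m,\label{tr1}\\
\int_U\Big(\bar\mu(m+\tilde m)+\delta\big(|\nabla m|+|\nabla\tilde m|\big)+\big|\nabla\sqrt{\tilde m}\big|^2\Big)=o(T).\label{tr2}
\end{gather}
In particular, $\int F\cdot\nabla(m-\tilde m)=o(T)$ in every chart.
\end{lemma}

Let $\gamma<1$, and let $w=u^p$ with a Lipschitz $u\ge0$ on $\kappa\Omega$. Put $w_j:=\chi_jw$, $\zeta_j:=\nabla\chi_j/\chi_j$ and $\xi_j:=\xi+\zeta_j$. Let $N_j$ be the field $N$ of the chart attached to $j$, and let $N_j:=0$ if there is no such chart. Denote
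\[
\Sigma:=\sum\nolimits_j\chi_j\Phi(\xi_j,N_j)\ge0,\qquad I_j:=\int w_j\Phi(\xi_j,N_j).
\]
As $\sum\chi_j\zeta_j=0$, we have
\[
\Delta:=\frac1p\Big(\sum\chi_j|\xi_j|^p-|\xi|^p\Big)\le C\sum\chi_j\big(|\xi|+|\zeta_j|\big)^{p-2}|\zeta_j|^2 .
\]
If $p\ge2$ or $|\xi|\ge\frac1{2q}$, then \eqref{pou} gives $\Delta\le C\varrho^{-2}(1+|\xi|^p)\le C\varrho^{-2}(1+\Sigma)$; here we used $|\xi|^p\le\sum\chi_j|\xi_j|^p$. In the remaining case $\Delta\le C\varrho^{-p}$, while $\Sigma\ge\frac1q-|\xi|-C/\varrho\ge\frac1{4q}$. So $\Delta\le C\varrho^{-2}+o(1)\Sigma$ in all cases, and
\begin{equation}\label{ims}
J(w)\ge\sum\nolimits_j\big(J(w_j)-o(1)I_j\big)-C\varrho^{-2}\int w.
\end{equation}
If $j$ has no chart, then $J(w_j)=I_j$ and the corresponding summand is non-negative.

Suppose now that $j$ has a chart, and let $m$ be the vertical integral of $w_j$. The function $m^{1/p}$ is Lipschitz by Minkowski's inequality, hence so is $m^{1/b}$. On $\{m>0\}$ put $\bar\xi:=m^{-1}\int\nabla w_j\,\dd y$. Jensen's inequality gives $I_j\ge\int m\,\Phi(\bar\xi,N)\dd x$. By \eqref{gradm} the vector $\bar\xi-(\nabla m/m,0)$ is parallel to $N$, so
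\[
|\bar\xi-N|^2\ge|\Pi\bar\xi|^2=A\nabla m\cdot\nabla m/m^2 .
\]
Thus $T\le CI_j$ by \eqref{phi1}. Apply Lemma~\ref{lem4} and put $f:=\sqrt{\tilde m}$. Almost everywhere outside $U$ we have $\nabla m=\nabla\tilde m$, hence $|\Pi\bar\xi|=o(1)$. At such points $\Phi(\bar\xi,N)\ge(\frac12-o(1))|\Pi\bar\xi|^2$. Indeed, either $\Phi(\bar\xi,N)\ge|\Pi\bar\xi|^2$, or $|\bar\xi-N|\le C|\Pi\bar\xi|$ by \eqref{phi1} and then \eqref{phi2} applies. Using \eqref{tr2} on $U$, we get
\[
2\int A\nabla f\cdot\nabla f\le(1+o(1))I_j .
\]
Lemma~\ref{lem3}(i) and \eqref{tr2} now yield
\[
\int F\cdot\nabla m=\int F\cdot\nabla(f^2)+o(I_j)\le(\gamma+o(1))I_j+\big(\mu+o(\bar\mu)\big)\int m.
\]
We insert this into \eqref{ident} and \eqref{ims}. As $\gamma<1$, the result is $J(w)\ge-(\max(\mu,0)+o(\bar\mu))\int w$. By \eqref{J} this means
\begin{equation}\label{low0}
R(\alpha)/\alpha\le\max(h,0)+o(1+|h|),\qquad h=h(\kappa/2\gamma).
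\end{equation}

On the other hand, $R(\alpha)\ge c\alpha$. To see this we use a radial variant of the exponential test function of \cite{gs}. Take $x_0\notin\overline\Omega$ and $u(x):=e^{\kappa|x-x_0|/p}$ on $\Omega$. Then $|\nabla u|^p=\alpha^qu^p$ and
\[
\int_Su^p\dd s\ge\int_\Omega\dv\Big(u^p\frac{x-x_0}{|x-x_0|}\Big)\dd x\ge(\kappa+c)\int_\Omega u^p\dd x,
\]
as required. Since $h$ is bounded from below, \eqref{low0} shows that $h(\tau)\ge c/2$ for large $\tau$. Consequently $\mu>0$ and $\bar\mu\le C\mu$ for every fixed $\gamma>0$ and large $\kappa$, and
\begin{equation}\label{low}
R(\alpha)/\alpha\le(1+o(1))\,h(\kappa/2\gamma)\qquad\text{for every }\gamma\in(0,1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem4}]
Let $\eta^2:=\delta+\bar\mu^{1/2}+\kappa^{-1/4}$, so that $\eta=o(1)$. By Fubini's theorem,
\[
\int_0^1\Big(t^{2-b}\int_{\sigma>t}m\sigma^b\Big)\frac{\dd t}t=\frac T{2-b}.
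\]
Hence there is $t\in[\eta^2,\eta]$ with
\begin{equation}\label{level}
t^{2-b}\int_{\sigma>t}m\sigma^b\le \frac{CT}{|\log\eta|}=o(T).
\end{equation}
Let $\cM$ be the centered Hardy--Littlewood maximal operator, and put
\[
v:=m^{1/b},\quad g:=(|\nabla v|-tv)_+,\quad v^*:=\max(v,\cM g/t),\quad U:=\{\cM g>tv\}.
\]
Let $\Theta(x,\rho)$ be the mean value of $|v-v(x)|$ over the ball $B(x,\rho)$. Integration along rays bounds $\Theta(x,\rho)$ by the integral over $\rho'\in(0,\rho)$ of the mean value of $|\nabla v|$ over $B(x,\rho')$. Since $|\nabla v|\le tv+g$, we get $\Theta(x,\rho)\le t\int_0^\rho(\Theta(x,\rho')+2v^*(x))\dd\rho'$. By Gronwall's lemma,
\[
\Theta(x,\rho)\le2(e^{t\rho}-1)v^*(x).
\]
Let $x'\notin U$, $x\ne x'$, $\ell:=|x-x'|$ and $\rho:=\min(\ell,\frac1{5t})$. Averaging over $B(x',\rho)\subset B(x,2\ell)$ gives $v(x')\le v(x)+\Theta(x',\rho)+(2\ell/\rho)^d\Theta(x,2\ell)$. As $v^*(x')=v(x')$, it follows that
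\[
(1-3t\rho)\,v(x')\le\big(1+2^{d+1}(1+5t\ell)^d(e^{2t\ell}-1)\big)v^*(x).
\]
Hence $v(x')\le e^{Lt|x-x'|}v^*(x)$ with $L=L(d)$. Define
\[
\tilde v(x):=\sup_{x'\notin U}v(x')e^{-Lt|x-x'|},\qquad \tilde m:=\tilde v^{\,b},
\]
with $\sup\emptyset:=0$. Then $\tilde v\le v^*$ everywhere, $\tilde v=v$ outside $U$, and $|\nabla\tilde v|\le Lt\tilde v$. Almost everywhere in $U$ we have $tv+t\tilde v+|\nabla v|\le4\cM g$. The maximal theorem in $L^b$ gives
\[
\int_U\big(t^2(m+\tilde m)+t|\nabla m|\big)\le Ct^{2-b}\int(\cM g)^b\le Ct^{2-b}\int g^b\le Ct^{2-b}\int_{\sigma>t}m\sigma^b .
\]
As $\bar\mu\le t^2$ and $\delta\le t$, \eqref{tr2} follows from \eqref{level}. Finally, $\sup\tilde m\le Ct^d\int\tilde m$ and $\tilde m(x)\le e^{-bLt(|x|-\varrho)}\sup\tilde m$. Since $t\varrho\ge\kappa^{1/4}$, this gives \eqref{tr1}.
\end{proof}

\subsection{Upper bound}
Let $\gamma=1+\varepsilon$ with a small fixed $\varepsilon>0$.

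\smallskip
\emph{Step 1: a regular near-minimizer.}
Take the chart and the function, now called $f_0$, from Lemma~\ref{lem3}(ii). Apply Lemma~\ref{lem4} to $f_0^2$ and denote the truncated function by $m=f^2$. Since $T\le4\cN(f_0)$, we have
\begin{align*}
\fq(f)&=\fq(f_0)-2\gamma\int_UA\nabla f_0\cdot\nabla f_0+o(\cN(f_0)),\\
\cN(f)&=\cN(f_0)-\int_U|\nabla f_0|^2+o(\cN(f_0)).
\end{align*}
Lemma~\ref{lem3}(i) applied to $f$ forces $\int_U|\nabla f_0|^2=o(\cN(f_0))$. Hence $\cN:=\cN(f)\sim\cN(f_0)$. In particular $m\not\equiv0$, so we can write $m=e^\psi$, and
\begin{equation}\label{near}
\|\nabla\psi\|_\infty=o(1),\qquad \fq(f)=\int m\big(\tfrac\gamma2A\nabla\psi\cdot\nabla\psi-F\cdot\nabla\psi+\mu\big)=o(\cN).
\end{equation}
Consider the vector field $X=(Z,k):\RR^d\to\RR^d\times\RR$ given by
\[
X:=N+\gamma\,\Pi(\nabla\psi,0).
\]
By \eqref{proj},
\begin{equation}\label{X}
Z=\gamma A\nabla\psi-F,\qquad \gamma\nabla\psi=Z+k\nabla\varphi,\qquad |X|^2=1+O(|\nabla\psi|^2).
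\end{equation}
Moreover $X=k_0(-a,1)+o(1)$ uniformly, with $k_0:=(1+|a|^2)^{-1/2}$.

Fix $\theta\in(0,1)$, and let $v$ be Lipschitz with $\|v\|_\infty=o(1)$. A direct expansion gives
\begin{multline*}
\fq\big(f\sqrt{1\pm\theta v}\big)=\fq(f)\pm\theta\int Z\cdot\nabla(mv)\\
\pm\theta\int mv\big(\mu-\tfrac\gamma2A\nabla\psi\cdot\nabla\psi\big)+\frac{\gamma\theta^2}2\int m\frac{A\nabla v\cdot\nabla v}{1\pm\theta v}.
\end{multline*}
The first and third terms on the right are $o(\cN)$. By \eqref{tr1} and Lemma~\ref{lem3}(i), the left-hand side is at least $-o(\cN+\int m|\nabla v|^2)$. Therefore, with $C$ independent of $\theta$,
\begin{equation}\label{EL}
\Big|\int Z\cdot\nabla(mv)\Big|\le C\theta\int m|\nabla v|^2+o(\cN).
\end{equation}

\emph{Step 2: the field $X$ oscillates little.}
For $\zeta\in\RR^d$ with $|\zeta|\le1$ write $Dg:=g(\cdot+\zeta)-g$. We claim that, uniformly in $\zeta$,
\begin{equation}\label{osc}
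Q:=\int m|DX|^2=o(\cN).
\end{equation}
By \eqref{near}, translation by $\pm\zeta$ changes $m$ by a factor $1+o(1)$. So $G:=|\nabla\psi|+|\nabla\psi(\cdot+\zeta)|$ satisfies $\int mG^2\le C\cN$. Note also that $|D\nabla\varphi|\le C|DN|\le C(|DX|+G)$.

The last relation in \eqref{X} gives $DX\cdot(X+X(\cdot+\zeta))=o(G)$, whence
\[
Dk=a\cdot DZ+o(|DX|+G).
\]
Take $v:=\gamma D\psi-k_0(D\varphi-a\cdot\zeta)$, which satisfies $\|v\|_\infty=o(1)$. The second relation in \eqref{X} gives
\[
\nabla v=DZ+Dk\,\nabla\varphi(\cdot+\zeta)+(k-k_0)D\nabla\varphi=DZ+a\,Dk+o(|DX|+G).
\]
Combining the last two formulas, we find
\[
DZ\cdot\nabla v=|DX|^2+o(|DX|^2+G^2),\qquad \int m|\nabla v|^2\le C(Q+\cN).
\]
On the other hand,
\[
\int m\,DZ\cdot\nabla v=\int Z\cdot\nabla(m\hat v)-\int mv\,DZ\cdot\nabla\psi,\qquad \hat v:=e^{\psi(\cdot-\zeta)-\psi}\,v(\cdot-\zeta)-v.
\]
The last integral is $o(Q+\cN)$. Also $\|\hat v\|_\infty=o(1)$ and $\int m|\nabla\hat v|^2\le C(Q+\cN)$. Thus \eqref{EL} applied to $\hat v$ gives $Q\le(C\theta+o(1))(Q+\cN)$. Since $Q$ is finite and $\theta$ is arbitrary, \eqref{osc} follows.

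\smallskip
\emph{Step 3: the test function.}
Let $\bar k$ be the convolution of $k$ with a fixed mollifier supported in the unit ball, and put $K:=|\bar k-k|+|\nabla\bar k|$. Then $K^2\le C\int_{|\zeta|\le1}|k(\cdot+\zeta)-k|^2\dd\zeta$, so
\begin{equation}\label{K}
\|K\|_\infty=o(1),\qquad\int mK^2=o(\cN).
\end{equation}
With $l:=\varphi(x)-y>0$, define
\[
w(x,y):=m(x)\,\bar k(x)\,e^{-\bar k(x)l}.
\]
Its vertical integral is exactly $m$. By \eqref{X} and \eqref{proj},
\begin{align*}
\xi&=(\nabla\psi,0)+\bar k\,(-\nabla\varphi,1)+(\bar k^{-1}-l)(\nabla\bar k,0)
=X-\varepsilon(\nabla\psi,0)+O\big((1+l)K\big)\\
&=N+\Pi(\nabla\psi,0)+\varepsilon(F\cdot\nabla\psi)N+O\big((1+l)K\big).
\end{align*}
We insert this into \eqref{phi2} and integrate. All moments of $l$ with respect to $\bar ke^{-\bar kl}\dd l$ are uniformly bounded, so \eqref{near} and \eqref{K} give
\[
\iint w\,\Phi(\xi,N)\le\big(\tfrac12+C\varepsilon^2\big)\int m\,A\nabla\psi\cdot\nabla\psi+o(\cN),
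\]
with $C$ independent of $\varepsilon$. By \eqref{ident} and \eqref{near}, if $\varepsilon$ is small enough then
\[
J(w)\le-\mu\int m-\big(\tfrac\varepsilon2-C\varepsilon^2\big)\int m\,A\nabla\psi\cdot\nabla\psi+o(\cN)\le-(1-o(1))\,\mu\int m.
\]
Now multiply $w^{1/p}$ by a $1$-Lipschitz cut-off which equals $1$ for $|x|\le2\varrho$, $l\le\varrho$ and is supported in $\{|x|<3\varrho,\ l<2\varrho\}$. By \eqref{tr1} and the exponential decay in $l$, this changes $J(w)$ and $\int w$ by $O(\kappa^{-3})\int m$. The new function is admissible in \eqref{J}. Hence
\begin{equation}\label{upp}
R(\alpha)/\alpha\ge(1-o(1))\,h(\kappa/2\gamma)\qquad\text{for every $\gamma>1$ close to }1.
\end{equation}

To conclude, recall that $|E(\kappa/2\gamma)|=\frac\kappa{2\gamma}h(\kappa/2\gamma)$ for large $\kappa$. For any $\gamma_-<1<\gamma_+$ close to $1$ and all large $\alpha$, \eqref{low} and \eqref{upp} give
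\[
|E(\kappa/2\gamma_+)|\le\frac\kappa{2\alpha}R(\alpha)\le|E(\kappa/2\gamma_-)|.
\]
For large arguments $|E|$ is continuous and strictly increasing. So the middle term equals $|E(\tau)|$ with $\tau\sim\kappa/2$, which is \eqref{main}. The last claim of Theorem~\ref{thm1} holds because, by concavity, $|E(\tau')-E(\tau)|\le|\tau'/\tau-1|\,|E(2\tau)|$ for large $\tau$ and $\tau'\in[\tau/2,2\tau]$.\qed

\section{Optimal remainder estimates}\label{sec3}

\subsection{Proof of Theorem~\ref{thm2}}
By Theorem~\ref{thm1} it suffices to estimate $E$, and we are free to choose $V$. We return to the undilated variables, so that $F$ and $A$ are now built from $\varphi_z$. Lemma~\ref{lem3}(ii) with $\gamma=1$ provides, for large $\tau$, a point $z$ and a function $f$ with $\|f\|_2=1$, supported in a ball of radius $o(1)$ about the origin, such that
\begin{equation}\label{E1}
(1-o(1))|E(\tau)|\le\tau\int F\cdot\nabla(f^2)-(1-o(1))\int A\nabla f\cdot\nabla f.
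\end{equation}
Conversely, suppose that $V=e_n$ on a piece of $S$ which is a graph. Then every $f$ supported there with $\|f\|_2=1$ satisfies
\begin{equation}\label{E2}
-E(\tau)\ge\tau\int F\cdot\nabla(f^2)-\int|\nabla f|^2.
\end{equation}
Finally, let a vector field $G$ have modulus of continuity $\omega$ in the $\rho$-neighborhood of the support of $f$. Mollifying $G$ at scale $\rho$ and integrating the smooth part by parts, we get
\begin{equation}\label{moll}
\Big|\int G\cdot\nabla(f^2)\Big|\le C\omega(\rho)\big(\|\nabla f\|_2+\rho^{-1}\big),\qquad\|f\|_2=1.
\end{equation}

(a) Let $\tau\sim\frac p2\alpha^{q-1}$, so that $\tau\rho\,\omega(\rho)\to\frac p2$. The field $F$ has modulus $C\omega$, and \eqref{E1} and \eqref{moll} give
\[
|E(\tau)|\le C\big(\tau^2\omega(\rho)^2+\tau\omega(\rho)/\rho\big)\le C\rho^{-2}.
\]
Since $\alpha^{2-q}\rho^{-2}=\alpha^q\omega(\rho)^2$, this is the upper bound.

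For the lower bound take a domain which is the subgraph of $\varphi(x)=-\int_0^{|x|}\omega$ near the origin and is $C^{1,1}$ elsewhere. By concavity of $\omega$, the gradient $\nabla\varphi=-\omega(|x|)x/|x|$ has modulus $3\omega$. Let $f$ be the normalized dilation by $M\rho$, $M\ge1$, of a fixed radially non-increasing bump which is constant on $B_1$. Then \eqref{E2} gives
\[
-E(\tau)\ge \frac{c\,\tau\omega(\rho)}{M\rho}-\frac C{(M\rho)^2}\ge c'\rho^{-2}
\]
for a large fixed $M$.

\smallskip
(b) The constant $C_{d,\lambda}$ is finite by \eqref{moll}, and it is positive by the last computation with $\omega(t)=t^\lambda$. By scaling,
\begin{equation}\label{scal}
\tau\int\nabla g\cdot\nabla(f^2)-\int|\nabla f|^2\le C_{d,\lambda}\big(\tau|\nabla g|_\lambda\big)^{\frac2{1+\lambda}},\qquad\|f\|_2=1.
\end{equation}

We need a cut-off which almost preserves $|\nabla g|_\lambda$. Let $g\in C^{1,\lambda}(B_{r_1})$ with $g(0)=0$ and $\nabla g(0)=0$. Given $\varepsilon>0$, take a radial $\chi\in C_c^\infty(B_{r_1})$ with $0\le\chi\le1$, equal to $1$ on $B_{c(\varepsilon)r_1}$, and with $|x||\nabla\chi|+|x|^2|D^2\chi|\le\varepsilon$. A slowly varying function of $\log|x|$ will do. Then
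\begin{equation}\label{cut}
|\nabla(\chi g)|_\lambda\le(1+C\varepsilon)|\nabla g|_\lambda .
\end{equation}
Indeed, assume $|\nabla g|_\lambda=1$. For $|x'|\le|x|$ and $x'\in B_{r_1}$ we have
\[
|\chi(x)-\chi(x')||\nabla g(x')|\le\varepsilon|x'|^\lambda\log(|x|/|x'|)\le C\varepsilon|x-x'|^\lambda,
\]
so $|\chi\nabla g|_\lambda\le1+C\varepsilon$. Moreover, $g\nabla\chi$ is bounded by $\varepsilon|x|^\lambda$ and its derivative by $C\varepsilon|x|^{\lambda-1}$, so $|g\nabla\chi|_\lambda\le C\varepsilon$.

Now choose $V$ with $|V-\nu|\le\varepsilon$. On a small ball $B_{r_1}$ independent of $z$ we have
\[
|\nabla\varphi_z|\le C\varepsilon,\qquad|\nabla\varphi_z|_\lambda\le[\nu]_\lambda+C\varepsilon,\qquad|F-\nabla\varphi_z|_\lambda\le C\varepsilon .
\]
In \eqref{E1} we estimate the contribution of $F-\nabla\varphi_z$ by \eqref{moll} with $\rho=\tau^{-1/(1+\lambda)}$. It is at most $\varepsilon\|\nabla f\|_2^2+C\varepsilon\tau^{2/(1+\lambda)}$. The rest is estimated by \eqref{scal} and \eqref{cut} with $g=\varphi_z-\nabla\varphi_z(0)\cdot x$. We obtain
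\[
\limsup_{\tau\to\infty}\tau^{-\frac2{1+\lambda}}|E(\tau)|\le(1+C\varepsilon)\,C_{d,\lambda}\big([\nu]_\lambda+C\varepsilon\big)^{\frac2{1+\lambda}}+C\varepsilon .
\]
Applying \eqref{main} and letting $\varepsilon\to0$ gives \eqref{sharp}.

To get equality, take a maximizing sequence $(f_j,g_j)_{j\ge1}$ for $C_{d,\lambda}$. By \eqref{cut} we may assume that each $g_j$ has compact support. Put
\[
\tilde f_j(x):=\ell_j^{-d/2}f_j\Big(\frac{x-2^{-j}e_1}{\ell_j}\Big),\qquad \varphi_j(x):=\ell_j^{1+\lambda}g_j\Big(\frac{x-2^{-j}e_1}{\ell_j}\Big),
\]
with $\ell_j\to0$ so small that both functions are supported in $B(2^{-j}e_1,4^{-j-1})$. Let $\varphi:=\sum\varphi_j$. For points in two different balls, with indices $i<j$, the H\"older quotient of $\nabla\varphi$ is $O(2^{-i\lambda})$, and $i\to\infty$ as the distance between the points tends to zero. For all other pairs of points the quotient is at most $1$. So a domain which is the subgraph of $\varphi$ over $B_1$ and is smooth elsewhere is $C^{1,\lambda}$, with $[\nu]_\lambda\le1$. If $\ell_j\to0$ fast enough, then \eqref{E2} with $\tilde f_j$ and $\tau_j:=\ell_j^{-1-\lambda}$ gives
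\[
-E(\tau_j)\ge(C_{d,\lambda}-o(1))\,\tau_j^{2/(1+\lambda)}.
\]
Comparing with \eqref{sharp}, we see that $[\nu]_\lambda=1$ and that equality holds.

\smallskip
(c) Let $\theta_*(x):=\frac12|2x|^\lambda\operatorname{sgn}x$, so that $|\theta_*|_\lambda=1$ and $\theta_*'=\lambda|2x|^{\lambda-1}$. The operator $-\dd^2/\dd x^2-\theta_*'$ has a lowest eigenvalue $-\mu_*<0$ with a positive even eigenfunction $f_*$. Clearly $C_{1,\lambda}\ge\mu_*$. For the opposite inequality we compare logarithmic derivatives at pairs of points, in the spirit of \cite{ac}.

The function $\Gamma_*:=-f_*'/f_*$ satisfies $\Gamma_*(0)=0$ and $\Gamma_*'=\theta_*'-\mu_*+\Gamma_*^2$. On $(0,\infty)$ the function $f_*^2\Gamma_*'$ is integrable and has derivative $f_*^2\theta_*''<0$, so it is positive. Hence $Y_*(\ell):=\Gamma_*(\ell/2)$ is increasing, and
\begin{equation}\label{ric}
2Y_*(\ell)=\ell^\lambda-\mu_*\ell+\int_0^\ell Y_*^2 .
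\end{equation}

Suppose that $C_{1,\lambda}>\mu_*$. After mollification we find a smooth $\theta$ with $|\theta|_\lambda\le1$ and a bounded interval $I$ on which the lowest Dirichlet eigenvalue of $-\dd^2/\dd x^2-\theta'$ is less than $-\mu_*$. Let $f>0$ be the eigenfunction and $\Gamma:=f'/f$. Then $\Gamma$ runs from $+\infty$ to $-\infty$, and $-\Gamma'\le\theta'-\mu_*+\Gamma^2$.

Call $[x_1,x_2]\subset I$ a \emph{crossing of level} $t\ge0$ if $\Gamma(x_1)=t=-\Gamma(x_2)$ and $|\Gamma|\le t$ on $[x_1,x_2]$. Crossings of all levels exist, and each crossing contains crossings of all lower levels. Fix $t_0>Y_*(|I|)$. Let $Y(\ell)$ be the supremum of the levels $t\le t_0$ of crossings of length at most $\ell$. Then $Y$ is non-decreasing and $Y(|I|)=t_0$.

Consider a crossing of level $t\le t_0$ and length $\ell'$. For $t'<t$ it contains a crossing of level $t'$ and of some length $\ell''$. Then $|\Gamma|>t'$ on a subset of $[x_1,x_2]$ of measure at most $\ell'-\ell''$, while $Y\ge t'$ on $[\ell'',\ell']$. Hence $\int_{x_1}^{x_2}\Gamma^2\le\int_0^{\ell'}Y^2$. Integrating the differential inequality for $\Gamma$ and using \eqref{ric}, we get
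\[
2t\le(\ell')^\lambda-\mu_*\ell'+\int_0^{\ell'}Y^2=2Y_*(\ell')+\int_0^{\ell'}(Y^2-Y_*^2).
\]
We take the supremum over crossings with $\ell'\le\ell$. As $Y_*$ is increasing, this gives $Y(\ell)-Y_*(\ell)\le t_0\int_0^\ell(Y-Y_*)_+$. By Gronwall's lemma $Y\le Y_*$, which contradicts the choice of $t_0$. So $C_{1,\lambda}=\mu_*$.

For the domain in (c) one has $[\nu]_\lambda=2^{1-\lambda}(1+\lambda)c$ and $\varphi'=-[\nu]_\lambda\theta_*$. We use in \eqref{E2} compactly supported approximations of $f_*$, dilated by $(\tau[\nu]_\lambda)^{-1/(1+\lambda)}$. This gives $-E(\tau)\ge(\mu_*-o(1))(\tau[\nu]_\lambda)^{2/(1+\lambda)}$, which matches \eqref{sharp}.\qed

\subsection{The correction in the argument is needed}
The example below uses the fact that fine oscillations of a boundary act as a weight in the boundary integral; see e.g.\ \cite{kl} for the Steklov problem.

\begin{prop}\label{prop5}
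For every $p>1$ there are a bounded $C^1$ domain in $\RR^2$ and an admissible $V$ such that
\[
\liminf_{\alpha\to+\infty}\frac{R(\alpha)}{\frac2p\,\alpha^{2-q}\,\big|E(\frac p2\alpha^{q-1})\big|}=0.
\]
\end{prop}

\begin{proof}
With $\tau:=\kappa/2$ the denominator is $\alpha h(\tau)$. Start with a smooth domain lying locally below a horizontal segment of its boundary, and take $V=e_2$ near this segment. We replace the segment by graphs of $C^1$-small functions. For fixed $\alpha$, both $R(\alpha)$ and $h(\tau)$ depend continuously on the function in the $C^1$ norm. It is therefore enough to prove the following claim, and to apply it successively on disjoint intervals with $\varepsilon\to0$ fast enough.

\emph{Claim.} If the current smooth graph is flat over an interval $I_0$ and $\varepsilon>0$, then there are a smooth perturbation supported in $I_0$, of $C^1$ norm less than $\varepsilon$, and $\alpha>1/\varepsilon$ such that $R(\alpha)<\varepsilon\alpha h(\tau)$.

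We regard $W$, $F$ and $A=W^{-2}$ as functions of the slope. Fix $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$ and $0<\|\zeta\|_{C^1}<\varepsilon/2$, and put
\[
c_1(t):=\int_0^1\Big(\frac{W(t+\zeta')}{W(t)}-1\Big),\qquad c_2(t):=\int_0^1\Big(F(t+\zeta')\zeta'-\tfrac12A(t+\zeta')\zeta'^2\Big).
\]
Since $(W^2-1)(2W-1)>2W^2(W-1)$ for $W>1$, there are numbers $b_1,b_2$ with $0<c_1(0)<b_1<b_2<c_2(0)$.

Let $H_0\ge1$ be an upper bound for the curvature of the current boundary, and let $M>0$. First add over $I_0$ a smooth notch of $C^1$ norm less than $\varepsilon/2$, whose curvature is at most $1$ everywhere and equals $-M$ at a point with horizontal tangent. Call the resulting graph $\varphi$ and the domain $\Omega'$. Around this point choose a closed interval $I$ with rational endpoints on which $|H+M|<1$, $c_1(\varphi')<b_1$ and $c_2(\varphi')>b_2$. For large $\alpha$ put $\theta:=M/(b_1\kappa)<1$, and let $\zeta_\theta$ be the $1$-periodic function equal to $\theta\zeta(x/\theta)$ on $[0,1]$. Define
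\[
\varphi_j(x):=\varphi(x)+j^{-1}\zeta_\theta(jx)\,1_I(x),
\]
where $j\to\infty$ through integers such that $jI$ has integer endpoints. Let $\Omega_j\supset\Omega'$, $R_j$ and $h_j$ correspond to $\varphi_j$.

To bound $R_j$, choose a smooth $g\ge0$ on $\RR^2$ with $g\ge M$ on the arc over $I$ and $H+g\le H_0$ on $\partial\Omega'$. Over $I$, the densities $W(\varphi_j')$ converge weak-$*$ in $L^\infty$ to $(1+\theta c_1(\varphi'))W(\varphi')\le(1+g/\kappa)W(\varphi')$. Let $u_j\ge0$ be normalized minimizers in $\Omega_j$. The domains are uniformly Lipschitz, so the $u_j$ are bounded in $W^{1,p}$ and in some $L^{p_1}$ with $p_1>p$. By H\"older's inequality,
\[
\int_{\Omega_j\setminus\Omega'}\big(u_j^p+|\nabla (u_j^p)|\big)\to0 .
\]
So the traces of $u_j^p$ on the two graphs differ by $o(1)$ in $L^1(I)$, and the traces of $u_j$ on $\partial\Omega'$ are precompact in $L^p$. It follows that the lower limit of the eigenvalues of $\Omega_j$ is at least the eigenvalue of $\Omega'$ with boundary coefficient $\alpha(1+g/\kappa)$.

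We estimate the latter by a vector field argument as in \cite{p}. Take a smooth field $Y$ with $Y=\nu$ and $\dv Y=H$ on $\partial\Omega'$, and $|Y|<1$ in $\Omega'$. For instance, cut off $-(1-l^2)\nabla l$, where $l$ is the distance to the boundary. With $X:=(1+g/\kappa)Y$, the divergence theorem for $|u|^pX$ and Young's inequality give
\[
\limsup_{j\to\infty}\frac{R_j(\alpha)}\alpha\le\sup_{\Omega'}\Big(\dv X+\frac\kappa q\big(|X|^q-1\big)\Big)\le\max_{\partial\Omega'}(H+g)+o(1)\le H_0+o(1),
\]
where $o(1)$ refers to $\alpha\to+\infty$.

To bound $h_j$, use in \eqref{defE} the function $f_0e^{\tau(\varphi_j-\varphi)}$, with a fixed normalized $f_0\in C_c^\infty(I)$. As $j\to\infty$, the quotient tends to
\[
-\tau\int Hf_0^2-2\tau^2\theta\int c_2(\varphi')f_0^2+O(1),
\]
where $O(1)$ refers to $\alpha\to+\infty$ and we used $\tau\theta=M/(2b_1)$. Hence
\[
\liminf_{j\to\infty}h_j(\tau)\ge M(b_2/b_1-1)-1-o(1).
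\]
Since $H_0$ does not depend on $M$, the claim follows by taking first $M$, then $\alpha$, and then $j$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} E. Acerbi, N. Fusco: \emph{Semicontinuity problems in the calculus of variations.} Arch. Rational Mech. Anal. {\bf 86} (1984) 125--145.

\bibitem{ac} B. Andrews, J. Clutterbuck: \emph{Proof of the fundamental gap conjecture.} J. Amer. Math. Soc. {\bf 24} (2011) 899--916.

\bibitem{bfk} D. Bucur, P. Freitas, J. B. Kennedy: \emph{The Robin problem.} In A. Henrot (Ed.): \emph{Shape optimization and spectral theory.} De Gruyter Open, 2017, 78--119.

\bibitem{dms} L. Diening, J. M\'alek, M. Steinhauer: \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications.} ESAIM Control Optim. Calc. Var. {\bf 14} (2008) 211--232.

\bibitem{dp} C. Dietze, K. Pankrashkin: \emph{Peculiar behavior of the principal Laplacian eigenvalue for large negative Robin parameters.} arXiv:2412.04061.

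\bibitem{gs} T. Giorgi, R. Smits: \emph{Eigenvalue estimates and critical temperature in zero fields for enhanced surface superconductivity.} Z. Angew. Math. Phys. {\bf 58} (2007) 224--245.

\bibitem{kl} M. Karpukhin, J. Lagac\'e: \emph{Flexibility of Steklov eigenvalues via boundary homogenisation.} arXiv:2207.02816.

\bibitem{kp} H. Kova\v r\'\i k, K. Pankrashkin: \emph{On the $p$-Laplacian with Robin boundary conditions and boundary trace theorems.} Calc. Var. Partial Differential Equations {\bf 56} (2017) 49.

\bibitem{los} A. A. Lacey, J. R. Ockendon, J. Sabina: \emph{Multidimensional reaction diffusion equations with nonlinear boundary conditions.} SIAM J. Appl. Math. {\bf 58} (1998) 1622--1647.

\bibitem{lp} M. Levitin, L. Parnovski: \emph{On the principal eigenvalue of a Robin problem with a large parameter.} Math. Nachr. {\bf 281} (2008) 272--281.

\bibitem{lz} Y. Lou, M. Zhu: \emph{A singularly perturbed linear eigenvalue problem in $C^1$ domains.} Pacific J. Math. {\bf 214} (2004) 323--334.

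\bibitem{mv} V. G. Maz'ya, I. E. Verbitsky: \emph{Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator.} Invent. Math. {\bf 162} (2005) 81--136.

\bibitem{p} K. Pankrashkin: \emph{An eigenvalue estimate for a Robin $p$-Laplacian in $C^1$ domains.} Proc. Amer. Math. Soc. {\bf 148} (2020) 4471--4477; arXiv:2001.03215.

\bibitem{pp} K. Pankrashkin, N. Popoff: \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter.} J. Math. Pures Appl. {\bf 106} (2016) 615--650.

\end{thebibliography}

\end{document}
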